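# A short martingale proof of the comparison principles for the stochastic heat equation on $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Huang proved the weak and strong comparison principles, and a small-ball estimate, for the nonlinear stochastic heat equation with spatially homogeneous noise and measure-valued initial data. We give a short, self-contained proof of all three under the original hypotheses. It follows one real martingale, $s\mapsto P_{t-s}v(s,\cdot)(x)$, where $v$ is the difference of two solutions. It needs no approximation of the Laplacian or of the initial data, and no propagation of positivity through space. It also gives strict comparison at each fixed point, with negative moments of all orders, under Dalang's condition alone.

## 1. Introduction

### 1.1 The theorem

Let $G_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ and $P_t\mu=G_t*\mu$, with $P_0$ the identity. Call a signed measure $\mu$ *admissible* if $\int e^{-a|x|^2}|\mu|(dx)<\infty$ for all $a>0$. The function $P\mu:(t,x)\mapsto P_t\mu(x)$ is then smooth on $D=(0,\infty)\times\mathbb R^d$.

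Let $M$ be a centered Gaussian noise with covariance $\delta_0(t-s)f(x-y)$, where $f$ is nonnegative and nonnegative definite, with spectral measure $\hat f$. Let $(\mathcal F_t)$ be its augmented filtration. Let $\rho$ be Lipschitz with constant $L>0$. We study $\partial_tu=\frac12\Delta u+\rho(u)\dot M$ in the mild form
$$
u(t,x)=P_t\mu(x)+\int_0^t\!\!\int G_{t-r}(x-y)\,\rho(u(r,y))\,M(dr,dy). \tag{1}
$$
Dalang's condition and its reinforced form are
$$
\Upsilon(\beta):=(2\pi)^{-d}\int\frac{\hat f(d\xi)}{\beta+|\xi|^2}<\infty\quad\text{for }\beta>0, \tag{D}
$$
$$
\int\frac{\hat f(d\xi)}{(1+|\xi|^2)^{1-\alpha}}<\infty\quad\text{for some }\alpha\in(0,1]. \tag{D$_\alpha$}
$$
Under (D), equation (1) has a unique random field solution for each admissible $\mu$, namely the limit of the Picard iterates [6, 7].

Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Since $\Upsilon(\beta)\to0$ as $\beta\to\infty$, we may define
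$$
\beta_p=\min\big\{\beta\ge1:\ 200L\sqrt{p\,\Upsilon(\beta)}\le1\big\},\qquad p\ge2 .
$$

**Theorem.** *Assume (D). Let $u_1,u_2$ be the solutions with admissible initial data $\mu_1\le\mu_2$. Put $v=u_2-u_1$ and $\mu=\mu_2-\mu_1$.*

**(a)** *For each $(t,x)\in D$, $v(t,x)\ge0$ a.s. If $u_1,u_2$ have continuous paths, then a.s. $v\ge0$ everywhere.*

**(b)** *If $\mu\ne0$, then for each $(t,x)\in D$, $v(t,x)>0$ a.s., and*
$$
\big\|1/v(t,x)\big\|_p\le \frac{3\cdot 8^{\beta_pt}}{P_t\mu(x)}\qquad\text{for all }p\ge2 .
$$

**(c)** *If $\mu\neq0$ and (D$_\alpha$) holds, then $u_1,u_2$ have continuous versions, and a.s. $v>0$ everywhere on $D$. For each compact $K\subset D$ there is $c>0$ such that, for all small $\varepsilon>0$,*
$$
\mathbb P\Big(\inf_Kv<\varepsilon\Big)\le\exp\big(-c\,|\log\varepsilon|^{1+\alpha}\big). \tag{2}
$$

Part (a) is the weak comparison principle of Chen and Huang [3, Theorem 1.1]. Part (c) contains their strong comparison principle [3, Theorem 1.3].

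If $\rho(0)=0$ and $\mu_1=0$, then $u_1=0$. In that case (a) is their nonnegativity result [3, Corollary 1.2], and (2) implies their strict positivity estimate [3, Theorem 1.4]. Indeed, for any $A>0$ and all small $\varepsilon$, the right side of (2) is below their bound
$$
A\exp\big(-A|\log\varepsilon|^\alpha(\log|\log\varepsilon|)^{1+\alpha}\big).
$$

### 1.2 Previous proofs

*Weak comparison.* Following Shiga [17] and Chen and Kim [5], the proof in [3] replaces the Laplacian by a bounded operator and uses a comparison argument for SDEs. It then removes three approximations: of the Laplacian, of the noise and of the initial data.

A shorter route applies Itô's formula to a spatial integral of a function of the negative part. Li, Xiong and Yang [13, §2] give a recent self-contained version, for white noise on $\mathbb R$ and weighted $L^2$ data. They smooth the noise, smooth the solution to obtain a semimartingale, integrate by parts against a weight, and remove both smoothings.

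*Strong comparison.* The standard method is due to Mueller [15]. One propagates a lower bound over many short time steps on growing sets. Each step uses a large deviation bound for the supremum of a stochastic convolution, and restarts the equation from a smaller profile by weak comparison. Measure-valued data require a further argument.

This is the method of [3, 5, 17]. It is also the method of the 2026 work of Fan, Sun and Yang [8] on metric measure spaces. Mueller and Nualart [16] ran it with stopping times to obtain negative moments, and Chen and Huang [4] extended that version to (D$_\alpha$).

For the linear equation there are also proofs by Gaussian concentration (Moreno Flores [14], Hu and Lê [11]). Gubinelli and Perkowski [10] gave a pathwise proof for strictly positive data.

### 1.3 What is new

The main contribution is the proof. It rests on two observations about the martingale $X_s=P_{t-s}v(s,\cdot)(x)$, which runs from $P_t\mu(x)$ to $v(t,x)$.

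1. On $\{X_s<0\}$ we have $P_{t-s}|v|\le2P_{t-s}v^-$ at $x$. For bounded $f$, weak comparison therefore follows from the one-dimensional Itô formula. There is no smoothing of the solution and no integration by parts.
2. Over a short time, the conditional $L^p$ increment of $X$ is at most $X/16$, whatever the current profile of $v$. So $X$ cannot halve infinitely often. Since $X_0>0$ for every nonzero $\mu\ge0$, positivity does not have to be propagated through space.

The second observation replaces the whole of Mueller's construction. Measure-valued data need no separate treatment. Path regularity enters only at the end, where any Hölder exponent suffices. We therefore neither use nor reprove the sharp Hölder exponents of [3].

To my knowledge, (b) is new for nonlinear $\rho$ under (D) alone. Chen and Huang [3] ask whether solutions can hit zero in that generality. Part (b) excludes this at any fixed point, though not at exceptional random points.

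The exponent $1+\alpha$ in (2) improves on [3], but I do not claim it as new. At a fixed time, [4, Theorem 1.8] states a bound with this exponent and an extra iterated-logarithm factor. For $\alpha=1$ the order in (2) is optimal: $f\equiv1$ and $\rho(u)=u$ give $v=P_t\mu(x)e^{B_t-t/2}$, with $B$ a Brownian motion.

Several ingredients are borrowed, and each is proved below.

- The Brownian bridge identity is used for moment bounds in [2, 3, 6]. Lemma 1 is a short form of that computation, with exponentially weighted norms as in [9].
- Smoothing the noise is classical. Our passage to the limit is the same as in [13].
- Linear equations with a bounded random coefficient, and stopping times at geometric levels, appear in [16].
- Deducing negative moments from conditional increment bounds is in the spirit of the theory of BMO martingales [12].

### 1.4 Standard tools

Besides Itô's formula and Doob's inequalities, we use three facts. For a field $\Phi$, write $\Phi_r=\Phi(r,\cdot)$.

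**The stochastic integral** [7, 18]. Let $\mathcal H$ be the Hilbert space obtained by completing the test functions under
$$
\|\varphi\|_{\mathcal H}^2=\iint\varphi(y)\varphi(z)f(y-z)\,dy\,dz=(2\pi)^{-d}\int|\hat\varphi|^2\,d\hat f .
$$
If $\Phi$ is predictable and $\mathbb E\int_0^t\||\Phi_r|\|_{\mathcal H}^2dr<\infty$, then $\int_0^\cdot\!\int\Phi\,dM$ is a continuous $L^2$ martingale on $[0,t]$ with quadratic variation $\int_0^\cdot\|\Phi_r\|_{\mathcal H}^2dr$. We use the stochastic Fubini theorem [18, Theorem 2.6], and we always take predictable versions of stochastic convolutions.

**The BDG inequality** [1]. For a continuous martingale $Z$ with $Z_0=0$ and $p\ge2$,
$$
\|Z_t\|_p^2\le4p\,\|\langle Z\rangle_t\|_{p/2}.
$$
Applying this to $\mathbf 1_A(Z_{s+\cdot}-Z_s)$, for $A\in\mathcal F_s$, gives its conditional form.

**Kolmogorov's criterion.** Let $Y$ be a random field on a compact box $Q\subset\mathbb R^{d+1}$. Let $\gamma\in(0,1]$ and $p\ge2(d+1)/\gamma$. Suppose that $\|Y(z)\|_p\le A$ and $\|Y(z)-Y(z')\|_p\le A|z-z'|^\gamma$ on $Q$. Then $Y$ has a continuous version, and
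$$
\big\|\sup_Q|Y|\big\|_p\le C(Q,\gamma)\,A .
$$
The constant does not depend on $p$, because level $n$ of the dyadic chaining contributes at most $CA\,2^{n(d+1)/p-n\gamma}\le CA\,2^{-n\gamma/2}$.

## 2. The basic estimate

For $t>s\ge 0$, put
$$
I_s\Phi(t,x)=\int_s^t\!\!\int G_{t-r}(x-y)\Phi(r,y)\,M(dr,dy).
$$
For $p\ge2$ and a $\sigma$-field $\mathcal G\subset\mathcal F_s$, write $\|Y\|_{p,\mathcal G}=\mathbb E[|Y|^p\mid\mathcal G]^{1/p}$.

Suppose that $\|\Phi(r,y)\|_{p,\mathcal G}\le b(r,y)$ a.s. for each $r\in(s,t)$ and each $y$, where $b$ is $\mathcal G\otimes\text{Borel}$ measurable. Apply BDG, Minkowski's inequality in $L^{p/2}$, and Cauchy–Schwarz, all conditionally on $\mathcal G$. Since $f\ge0$, we get
$$
\|I_s\Phi(t,x)\|_{p,\mathcal G}^2\le4p\int_s^t\|G_{t-r}(x-\cdot)\,b_r\|_{\mathcal H}^2\,dr. \tag{3}
$$

**Lemma 1.** *For every measure $\lambda\ge0$ and every $\beta>0$,*
$$
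\int_0^te^{2\beta r}\,\|G_{t-r}(x-\cdot)P_r\lambda\|_{\mathcal H}^2\,dr\le4\Upsilon(\beta)\,\big(e^{\beta t}P_t\lambda(x)\big)^2. \tag{4}
$$
*Consequently, suppose that $\lambda\geq0$ is a $\mathcal G$-measurable random measure and that $\|\Phi(r,y)\|_{p,\mathcal G}\le e^{\beta(r-s)}P_{r-s}\lambda(y)$ for $s<r<t$ and all $y$. Then*
$$
\|I_s\Phi(t,x)\|_{p,\mathcal G}\le4\sqrt{p\Upsilon(\beta)}\;e^{\beta(t-s)}P_{t-s}\lambda(x). \tag{5}
$$

*Proof.* Let $a=r(t-r)/t$. Completing the square gives
$$
G_{t-r}(x-y)\,G_r(y-z)=G_t(x-z)\,G_a\big(y-z-\tfrac rt(x-z)\big).
$$
So $G_{t-r}(x-\cdot)P_r\lambda$ is a mixture of translates of $G_a$, with total weight $P_t\lambda(x)$. The norm of $\mathcal H$ is translation invariant, so the triangle inequality gives
$$
\|G_{t-r}(x-\cdot)P_r\lambda\|_{\mathcal H}^2\le (P_t\lambda(x))^2\,(2\pi)^{-d}\int e^{-a|\xi|^2}\hat f(d\xi).
$$
Since $2(t-r)\ge a\ge\frac12\min(r,t-r)$,
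$$
\int_0^te^{-2\beta(t-r)-a|\xi|^2}dr\le\int_0^te^{-a(\beta+|\xi|^2)}dr\le\frac4{\beta+|\xi|^2}.
$$
Integrating against $\hat f$ proves (4). Then (5) follows from (3) and a time shift. ∎

**Moments.** Fix $\nu=|\mu_1|+|\mu_2|+dx$, so that $P\nu\ge1$. Set
$$
N_{p,\beta}(w)=\sup_{(t,x)\in D}\frac{\|w(t,x)\|_p}{e^{\beta t}P_t\nu(x)},\qquad N_p=N_{p,\beta_p}.
$$
Let $\mathcal B_p$ be the Banach space of predictable fields with $N_p<\infty$, up to modification. For $\Phi\in\mathcal B_p$, the integrals $I_s\Phi$ exist by (4). By (5) with trivial $\mathcal G$,
$$
N_p(I_0\Phi)\le\frac{N_p(\Phi)}{50L}. \tag{6}
$$
Hence $w\mapsto P\mu_i+I_0\rho(w)$ is a contraction of $\mathcal B_p$. Its fixed point is the limit of the Picard iterates, which is $u_i$. From (6) and $|\rho(w)|\le|\rho(0)|+L|w|$ we obtain
$$
N_p(u_i)+N_p(\rho(u_i))\le C,\qquad\text{with $C$ independent of $p$.} \tag{7}
$$

**Intermediate times.** Let $w=P\lambda+I_0\Phi$, with $\lambda$ admissible and $\Phi\in\mathcal B_2$, and put $w_0=\lambda$. For $0\le s<t$, stochastic Fubini gives, almost surely,
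$$
P_{t-s}w_s(x)=P_t\lambda(x)+\int_0^s\!\!\int G_{t-r}(x-y)\Phi(r,y)\,M(dr,dy)=w(t,x)-I_s\Phi(t,x). \tag{8}
$$
For $s>0$, the integrability hypothesis follows from (4). Use the finite measure $G_{t-s}(x-z)P_s\nu(z)\,dz$ and the integrand $G_{s-r}(z-y)\Phi(r,y)/P_s\nu(z)$.

**The martingale.** Let $\sigma=(\rho(u_2)-\rho(u_1))/v$ where $v\ne0$, and $\sigma=0$ elsewhere. Then $\sigma$ is predictable, and
$$
v=P\mu+I_0(\sigma v),\qquad|\sigma|\le L,\qquad\mu\ge0. \tag{9}
$$
For fixed $(t,x)\in D$, define
$$
X_s=P_t\mu(x)+\int_0^{s\wedge t}\!\!\int G_{t-r}(x-y)\,(\sigma v)(r,y)\,M(dr,dy),\qquad s\ge0 .
$$
This is a continuous martingale with $X_0=P_t\mu(x)$ and $X_t=v(t,x)$. By (8), $X_s=P_{t-s}v_s(x)$ a.s. for each $s\le t$.

## 3. Weak comparison: proof of (a)

We show that any solution $v\in\mathcal B_2$ of (9), with any predictable $|\sigma|\le L$, is nonnegative. Write $a^-=\max(-a,0)$.

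**Step 1: bounded $f$.** In this case
$$
d\langle X\rangle_r\le L^2\|f\|_\infty\big(P_{t-r}|v_r|(x)\big)^2dr .
$$
Since $|v|=v+2v^-$, we also have
$$
0\le P_{t-r}|v_r|(x)=X_r+2P_{t-r}(v_r^-)(x).
$$
Apply Itô's formula to the function $a\mapsto(a^-)^2$, whose derivative is Lipschitz. Since $X_0\ge0$,
$$
\|v(t,x)^-\|_2^2=\mathbb E\int_0^t\mathbf 1_{\{X_r<0\}}\,d\langle X\rangle_r\le4L^2\|f\|_\infty\int_0^t\|P_{t-r}(v_r^-)(x)\|_2^2\,dr .
$$
For $\beta\ge\beta_2$, the number $N_{2,\beta}(v^-)$ is finite. By Minkowski's inequality,
$$
\|P_{t-r}(v_r^-)(x)\|_2\le N_{2,\beta}(v^-)\,e^{\beta r}P_t\nu(x).
$$
Therefore
$$
N_{2,\beta}(v^-)^2\le\frac{2L^2\|f\|_\infty}{\beta}\,N_{2,\beta}(v^-)^2 .
$$
Taking $\beta$ large gives $v^-=0$.

**Step 2: general $f$.** Define a noise $M^n$, in the same filtration, by
$$
\int\!\!\int\Phi\,dM^n=\int\!\!\int (P_{1/n}\Phi_r)(y)\,M(dr,dy).
$$
Its spectral measure $e^{-|\xi|^2/n}\hat f(d\xi)$ is finite and at most $\hat f$. So its covariance $f*G_{2/n}\ge0$ is bounded, and its stochastic convolution $I_0^n$ satisfies (6).

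Keep the same field $\sigma$. By contraction, the equation $v^n=P\mu+I_0^n(\sigma v^n)$ has a solution with $N_2(v^n)\le2$. By Step 1, $v^n\ge0$. Now
$$
v^n-v=I_0^n\big(\sigma(v^n-v)\big)+(I_0^n-I_0)(\sigma v).
$$
On $\mathcal H$, the operator $P_{1/n}$ is the Fourier multiplier $e^{-|\xi|^2/2n}$. It is a contraction and tends strongly to the identity. By the isometry, $\|I_0^n\Phi(t,x)\|_2\le\|I_0\Phi(t,x)\|_2$. By dominated convergence, $(I_0^n-I_0)(\sigma v)(t,x)\to0$ in $L^2(\Omega)$.

Let $g(t,x)=\limsup_n\|v^n(t,x)-v(t,x)\|_2$. Since $N_2(v^n-v)\le4$, we have $N_2(g)\le4$, and (4) supplies the domination needed for the reverse Fatou lemma. That lemma and (3) give
$$
g(t,x)^2\le8L^2\int_0^t\|G_{t-r}(x-\cdot)\,g_r\|_{\mathcal H}^2\,dr .
$$
By (4), $N_2(g)\le N_2(g)/50$, so $g=0$. Hence $v(t,x)\ge0$ a.s.

For continuous paths, apply this on a countable dense set. This proves (a). ∎

## 4. Negative moments: proof of (b)

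Fix $(t,x)\in D$ and $p\ge2$, and put $h=1/\beta_p$.

**Lemma 2.** *For every bounded stopping time $\tau$,*
$$
\|X_{\tau+h}-X_\tau\|_{p,\mathcal F_\tau}\le X_\tau/16 .
$$

*Proof.* First let $\tau=s$ be deterministic. We may assume $s<t$. By (a) and Fubini, $v_s$ defines a nonnegative $\mathcal F_s$-measurable random measure (recall that $v_0=\mu$). At times $r>s$ define
$$
w^{(0)}(r,y)=P_{r-s}v_s(y),\qquad w^{(n+1)}=I_s(\sigma w^{(n)}),
$$
and set these fields to zero for $r\le s$. Then $w^{(0)}\in\mathcal B_p$ by Minkowski's inequality.

By (8), $v=w^{(0)}+I_s(\sigma v)$ after time $s$. So by (6), $v\mathbf 1_{\{r>s\}}$ equals the Neumann series $\sum_{n\ge0}w^{(n)}$ in $\mathcal B_p$. Induction using (5), with $\mathcal G=\mathcal F_s$, gives
$$
\|w^{(n)}(r,y)\|_{p,\mathcal F_s}\le50^{-n}e^{\beta_p(r-s)}P_{r-s}v_s(y).
$$
Take $r=(s+h)\wedge t$ and sum over $n\ge1$. Since $e/49<1/16$,
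$$
\|v(r,y)-P_{r-s}v_s(y)\|_{p,\mathcal F_s}\le\tfrac1{16}P_{r-s}v_s(y).
$$
Apply $P_{t-r}$ at the point $x$. The conditional Minkowski inequality gives the claim for $\tau=s$.

For general $\tau$, let $\tau^j=2^{-j}\lceil2^j\tau\rceil$ and $A\in\mathcal F_\tau$. Summing over the finitely many values of $\tau^j$ gives
$$
\mathbb E\big[\mathbf 1_A|X_{\tau^j+h}-X_{\tau^j}|^p\big]\le16^{-p}\,\mathbb E\big[\mathbf 1_AX_{\tau^j}^p\big].
$$
Let $j\to\infty$. Dominated convergence applies because $X$ is continuous and $\sup_sX_s\in L^p$, by (7) and Doob's inequality. ∎

Now suppose $\mu\ne0$, so that $X_0=P_t\mu(x)>0$. Let
$$
\tau_n=\inf\{s\ge0:X_s=2^{-n}X_0\},\qquad q=8^{-p}.
$$
Since $X$ is constant after time $t$, either $\tau_n\le t$ or $\tau_n=\infty$. Lemma 2 at $\tau_n\wedge t$ and Doob's maximal inequality give
$$
\mathbb P(\tau_{n+1}\le\tau_n+h\mid\mathcal F_{\tau_n})\le\Big(\frac{X_{\tau_n}/16}{X_{\tau_n}/2}\Big)^p=q\qquad\text{on }\{\tau_n<\infty\}.
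$$
Set $q^\infty=0$. Splitting according to whether $\tau_{n+1}\le\tau_n+h$, we get
$$
\mathbb E\,q^{\tau_{n+1}/h}\le2q\,\mathbb E\,q^{\tau_n/h}.
$$
Since $\tau_0=0$, Markov's inequality yields
$$
\mathbb P(\tau_n\le t)\le q^{-t/h}(2q)^n .
$$
So almost surely $\tau_n\le t<\tau_{n+1}$ for some $n$, and then $X_t>2^{-n-1}X_0>0$. Moreover,
$$
\mathbb E\,(X_0/X_t)^p\le\sum_{n\ge0}2^{(n+1)p}\,\mathbb P(\tau_n\le t)\le2^p\,8^{pt/h}\sum_{n\ge0}(2\cdot4^{-p})^n\le\big(3\cdot8^{t/h}\big)^p .
$$
This is (b). ∎

## 5. Strong comparison and small balls: proof of (c)

We apply Kolmogorov's criterion first to $v$ and then to $1/v$. Fix a box $Q=[t_0,T]\times[-R,R]^d\subset D$. Constants $C$ may depend on $Q$ and on the data, but not on $p$ or on points of $Q$.

For $\beta\ge1$ we have $\beta+|\xi|^2\ge\beta^\alpha(1+|\xi|^2)^{1-\alpha}$. So (D$_\alpha$) gives
$$
\Upsilon(\beta)\le C\beta^{-\alpha}\quad(\beta\ge1),\qquad\beta_p\le Cp^{1/\alpha}. \tag{10}
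$$

**Lemma 3.** *For $w\in\{u_1,u_2\}$, $p\ge2$ and $z,z'\in Q$,*
$$
\|w(z)-w(z')\|_p\le e^{Cp^{1/\alpha}}|z-z'|^{\alpha/4}.
$$

*Proof.* By (7), with $A_p=Ce^{\beta_pT}$,
$$
\|w(r,y)\|_p+\|\rho(w(r,y))\|_p\le A_pP_r\nu(y)\qquad(0<r\le T,\ y\in\mathbb R^d).
$$
Let $z=(t,x)$ and $z'=(t',x')$ be distinct, with $t\le t'$. Put $\eta=\kappa|z-z'|^{1/2}$, where $\kappa=\kappa(Q)>0$ is so small that $\eta\le\min(1,t_0/2)$. Put $s=t-\eta$.

Every point $(r,y)$ of the segment $[z,z']$ satisfies $\eta\le r-s\le C\eta$. At such a point, (8) gives
$$
w(r,y)=P_{r-s}w_s(y)+I_s\rho(w)(r,y).
$$
For the second term, use (5) with trivial $\mathcal G$, $\beta=1/\eta$ and $\lambda(dy)=A_pP_s\nu(y)\,dy$. This gives
$$
\|I_s\rho(w)(r,y)\|_p\le CA_p\sqrt{p\Upsilon(1/\eta)}.
$$
The first term is smooth in $(r,y)$. Since $|\nabla_{a,y}G_a(y)|\le Ca^{-1}G_{2a}(y)$ for $0<a\le T$,
$$
\|\nabla_{r,y}P_{r-s}w_s(y)\|_p\le C\eta^{-1}A_p\,P_{2r-s}\nu(y)\le CA_p/\eta .
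$$
Integrate the gradient along the segment, and bound the second term at the two endpoints:
$$
\|w(z)-w(z')\|_p\le CA_p\Big(\sqrt{p\Upsilon(1/\eta)}+|z-z'|/\eta\Big).
$$
By (10), this is at most $e^{Cp^{1/\alpha}}|z-z'|^{\alpha/4}$. ∎

By Kolmogorov's criterion, $u_1$ and $u_2$ have continuous versions on $D$. We use these from now on. By (a), almost surely $v\ge0$ everywhere.

By (b), $Y(z)=1/v(z)$ is defined a.s. for each $z$. Since $\inf_QP\mu>0$, part (b) and (10) give $\|Y(z)\|_p\le e^{Cp^{1/\alpha}}$ on $Q$. By Hölder's inequality and Lemma 3,
$$
\|Y(z)-Y(z')\|_p\le\|Y(z)\|_{3p}\,\|Y(z')\|_{3p}\,\|v(z)-v(z')\|_{3p}\le e^{Cp^{1/\alpha}}|z-z'|^{\alpha/4}.
$$
So $Y$ has a continuous version $\tilde Y$ on $Q$, and there is $C_0>0$ such that
$$
\big\|\sup_Q|\tilde Y|\big\|_p\le e^{C_0p^{1/\alpha}}\qquad\text{for all }p\ge8(d+1)/\alpha .
$$

Almost surely, $v\tilde Y=1$ on a countable dense subset of $Q$, and hence on all of $Q$ by continuity. Thus $v>0$ on $Q$. Countably many boxes cover $D$, so almost surely $v>0$ on $D$.

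Finally, choose $Q\supset K$. For $\varepsilon<1$, Markov's inequality gives
$$
\mathbb P\Big(\inf_Kv<\varepsilon\Big)\le\varepsilon^p\,\mathbb E\sup_Q\tilde Y^p\le\exp\big(C_0p^{1+1/\alpha}-p|\log\varepsilon|\big).
$$
For small $\varepsilon$ we may take $p=(|\log\varepsilon|/(2C_0))^\alpha$. This gives (2) with $c=\frac12(2C_0)^{-\alpha}$ and completes the proof of the theorem. ∎
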